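\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{{\cal P}}
\newcommand{\DD}{{\cal D}}
\newcommand{\Omg}{\Omega}
\newcommand{\Gam}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\uu}{\vec{u}}
\newcommand{\ww}{\vec{w}}
\newcommand{\nn}{\vec{n}}
\newcommand{\ff}{\vec{f}}
\newcommand{\ba}{\vec{a}}
\newcommand{\bb}{\vec{b}}
\newcommand{\ps}{p_{\mbox{\tiny S}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\uspace}{H^2\cap H^1_0(\Omega,\R^N)}

\begin{document}

\title{Bounding the Stokes pressure with\\ one integration-by-parts formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Liu and Pego that viscosity
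strictly dominates the Stokes pressure in a bounded domain with no-slip
boundary. The proof applies one integration-by-parts formula twice, and then
the Cauchy-Schwarz inequality. It needs no decomposition of the velocity, no
boundary values of second derivatives, and no regularity theory up to the
boundary. It yields the sharp leading constant $\frac12+\eps$ in every
dimension, for boundaries of class $C^{1,1}$ in place of $C^3$.
\end{abstract}

\section{Introduction}

At a no-slip wall, viscosity generates a part of the pressure whose gradient
has the same differential order as the viscous force itself. Liu, Liu and Pego
\cite{LLP05} discovered that this part is nevertheless the smaller of the two,
by a definite factor. Their estimate underlies the stability analysis of
schemes that treat pressure explicitly \cite{LLP07,HS}, and the study of
extended Navier-Stokes dynamics \cite{IPZ}. Our purpose is to give it a
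simpler proof.

Let $\Omg\subset\R^N$ be a bounded domain with boundary $\Gam$. Write
$\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omg)$, and $\PP$ for the orthogonal projection onto
$(\grad H^1(\Omg))^\perp$. For $\uu\in\uspace$, the {\em Stokes pressure}
$\ps\in H^1(\Omg)/\R$ is defined by
\begin{equation}\label{StokesP}
\PP(-\lap\uu)=-\lap\uu+\grad(\dv\uu)+\grad\ps .
\end{equation}
For a solution of the Navier-Stokes equations with viscosity $\nu$ and force
$\ff$, the full pressure gradient is
$(I-\PP)(\ff-\uu\cdot\grad\uu)+\nu\grad\ps$. Pairing \eqref{StokesP} with
gradients gives
\begin{equation}\label{weak}
\ip{\grad\ps,\grad\phi}=\ip{\lap\uu-\grad(\dv\uu),\grad\phi}
\qquad\mbox{for all $\phi\in H^1(\Omg)$.}
\end{equation}
The field $\lap\uu-\grad(\dv\uu)$ has zero distributional divergence, so $\ps$
is harmonic.

\begin{theorem}\label{T.main}
Suppose $N\ge2$ and $\Omg\subset\R^N$ is a bounded, connected domain of class
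$C^{1,1}$. Let $L>0$ be a Lipschitz constant for the outward unit normal on
$\Gam$. If $0<\eps\le1$, then every $\uu\in\uspace$ satisfies
\begin{equation}\label{main}
\int_\Omg|\grad\ps|^2\le\Big(\frac12+\eps\Big)\int_\Omg|\lap\uu|^2
+\frac{cL^2}{\eps^3}\int_\Omg|\grad\uu|^2 ,
\end{equation}
where $c$ depends only on $N$.
\end{theorem}

This contains the main theorem of \cite{LLP05}, which assumes a $C^3$ boundary
and has $\frac23+\eps$ as leading constant. The constant $\frac12+\eps$ was
obtained for $C^3$ boundaries by the same authors in \cite{LLP07,LLPr}.
Alhomsi, Wu and Zheng \cite{AWZ} refined that result by showing that the last
constant is of order $\eps^{-3}$. Some smoothness is necessary: Cozzi and Pego
\cite{CP} showed that no leading constant below $1$ is possible in a planar
domain with a straight corner.

The proof in \cite{LLP05} has two halves. The first compares the normal and
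tangential derivatives of a harmonic function near $\Gam$, by expanding in
Laplace-Beltrami eigenfunctions. In \cite{LLP07,LLPr} this is superseded by a
sharper and more direct statement: in a thin tube, the normal and tangential
derivatives carry almost equal energy. The second half splits the velocity as
$\uu_\perp+\uu_\parallel$ and shows that $\uu_\perp$ produces no pressure. This
takes a second-order boundary identity in $H^{-1/2}(\Gam)$, justified by an
approximation based on Schauder theory. One then expands $\|\lap\uu\|^2$ into
four terms, and bounds $\ip{\lap\uu_\perp,\lap\uu_\parallel}$ and
$\|\lap\uu_\parallel-\grad\ps\|^2$ from below by separate arguments. To our
knowledge, the later proofs all retain this second half.

We dispense with it. Let $A$ be the tangential projection, cut off at distance
$s$ from $\Gam$. We show that
\begin{align}
\|A\grad\ps\|^2&\le\big(\tfrac12+O(s)\big)\|\grad\ps\|^2, \label{idea1}\\
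\|\grad\ps\|^2&=\ip{\lap\uu,A\grad\ps}+\mbox{lower-order terms}, \label{idea2}
\end{align}
and the Cauchy-Schwarz inequality finishes the proof. Two choices make the
argument short. We apply $A$ to $\grad\uu$ rather than to $\uu$, so that only
first derivatives of $\uu$ are evaluated on $\Gam$, and $A$ is differentiated
only once. We then move $A$ onto the pressure, so that $\|\lap\uu\|^2$ is never
expanded. Moreover, \eqref{idea1} and \eqref{idea2} turn out to be two cases of
the same formula, Lemma~\ref{L.parts} below.

The equipartition of energy behind \eqref{idea1} is due to Liu, Liu and Pego
\cite{LLP07,LLPr}, and \eqref{idea2} is a counterpart of the orthogonality
relation in \cite[Lemma 5(ii)]{LLP05}. The product rule in Lemma~\ref{L.parts}
is a form of the classical identity of Rellich \cite{Re}. We prove all of these
here. The facts taken for granted are the smoothness of harmonic functions, the
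calculus of Lipschitz functions, and the trace and divergence theorems for
$H^1(\Omg)$, including the fact that $H^1_0(\Omg)$ is the kernel of the trace
\cite[section 1.5]{Gr}.

Section~\ref{S.tubes} contains the integration-by-parts formula and the proof
of \eqref{idea1}. In section~\ref{S.pressure} we prove \eqref{idea2} and deduce
Theorem~\ref{T.main}. A closing remark shows that the number $\frac12$ cannot
be lowered in any domain.

\section{Tangential energy of harmonic functions in tubes}\label{S.tubes}

\subsection{Notation}

Throughout, $\Omg$ and $L$ are as in Theorem~\ref{T.main}. The symbol $O(h)$
stands for a quantity bounded by $h$ times a constant depending only on $N$.
Vectors are columns, $(\grad\ww)_{ij}=\pa_jw_i$, and $(\dv G)_i=\pa_jG_{ij}$
for a matrix field $G$, with repeated indices summed.

Extend the outward unit normal to a field $\nn$ on $\R^N$ with $|\nn|\le1$ and
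Lipschitz constant $O(L)$. (Extend each component by
$\min_{y\in\Gam}(n_i(y)+L|x-y|)$, and project the result onto the closed unit
ball.) Put $\Phi(x)={\rm dist}(x,\Gam)$. Then
\begin{equation}\label{dist}
\grad\Phi=-\nn+O(L\Phi)\qquad\mbox{a.e.\ in $\Omg$.}
\end{equation}
Indeed, let $\Phi$ be differentiable at $x\in\Omg$, and let $y\in\Gam$ be a
nearest boundary point. Then $y=x+\Phi(x)\nn(y)$, and $\Phi$ decreases at unit
rate from $x$ toward $y$. Since $|\grad\Phi|\le1$, this forces
$\grad\Phi(x)=-\nn(y)$, and \eqref{dist} follows.

For any $s>0$ define $\Omg_s=\{x\in\Omg\mid\Phi(x)<s\}$ and
\begin{equation}\label{Adef}
T=|\nn|^2I-\nn\nn^t,\qquad A=(1-\Phi/s)_+\,T .
\end{equation}
The matrix field $A$ is symmetric, equals $I-\nn\nn^t$ on $\Gam$, and is
Lipschitz with $\grad A=O(L+1/s)$.

\subsection{Statement of results}

\begin{theorem}\label{T.tube}
If $q\in H^1(\Omg)$ is harmonic and $s>0$, then
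\begin{equation}\label{equi}
\int_{\Omg_s}\grad q\cdot T\grad q
=\frac12\int_{\Omg_s}|\nn|^2|\grad q|^2+O(Ls)\|\grad q\|^2 .
\end{equation}
Consequently, for some $c_1>0$ depending only on $N$,
\begin{equation}\label{half}
\|A\grad q\|^2\le\big(\tfrac12+c_1Ls\big)\|\grad q\|^2 .
\end{equation}
\end{theorem}

\subsection{The integration-by-parts formula}

For a matrix field $G$ and a vector field $\ww$, set
\[
\DD G=\dv(G-G^t)+\grad(\tr G),\qquad
E(\ww)=\grad\ww+(\grad\ww)^t-(\dv\ww)I .
\]

\begin{lemma}\label{L.parts}
(i) If $G\in H^1(\Omg,\R^{N\times N})$ is symmetric and trace-free on $\Gam$,
then
\[
\ip{\DD G,\grad q}=0\qquad\mbox{for every harmonic $q\in H^1(\Omg)$.}
\]
(ii) If $\ww$ is Lipschitz and $f\in H^2_{\rm loc}(\Omg)$, then
\[
\DD\big(\ww\,(\grad f)^t\big)=(\lap f)\,\ww+E(\ww)\grad f .
\]
\end{lemma}

\noindent{\bf Proof:} (i) The fields $\phi=\tr G$ and $W=G-G^t$ belong to
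$H^1_0$. They are therefore $H^1$ limits of smooth, compactly supported fields,
with $W$ still antisymmetric. For such fields,
\[
\ip{\dv W+\grad\phi,\grad q}
=-\int_\Omg\big(W_{ij}\,\pa_i\pa_jq+\phi\,\lap q\big)=0 .
\]
(ii) The $i$th component of the left side is
$\pa_j(w_i\pa_jf-w_j\pa_if)+\pa_i(w_j\pa_jf)$. Expand by the product rule. The
two terms $\mp w_j\pa_i\pa_jf$ cancel, and what remains is the right side.
$\square$

\subsection{Proof of Theorem~\ref{T.tube}}

For $0<r<s$ let $\ww=-\psi\nn$, where $\psi=\min(\Phi,s)-\min(\Phi,r)$. This
field is Lipschitz and has compact support in $\Omg$. So Lemma~\ref{L.parts}
applies to $G=\ww\,(\grad q)^t$, and gives
\begin{equation}\label{rellich}
\int_\Omg\grad q\cdot E(\ww)\grad q=0 .
\end{equation}
Let $\chi$ be the indicator function of $\{r<\Phi<s\}$. We have
$0\le\psi\le s$ and $\grad\psi=\chi\grad\Phi$ a.e., so by \eqref{dist},
\[
\grad\ww=\chi\,\nn\nn^t+O(Ls),\qquad
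E(\ww)=\chi\,\big(|\nn|^2I-2T\big)+O(Ls).
\]
Substituting in \eqref{rellich} and letting $r\to0$ proves \eqref{equi}.
Finally, $0\le T\le I$, so $A^2\le T$ in $\Omg_s$, while $A=0$ in the rest of
$\Omg$. Thus \eqref{equi} implies \eqref{half}. $\square$

\section{Estimate of the Stokes pressure}\label{S.pressure}

\subsection{The velocity gradient at the boundary}

The no-slip condition enters only through the familiar fact that tangential
derivatives of $\uu\in\uspace$ vanish on the boundary:
\begin{equation}\label{noslip}
\grad\uu=\ba\,\nn^t\quad\mbox{on $\Gam$},\qquad
\mbox{where $\ba=(\grad\uu)\nn$.}
\end{equation}
To check this, let $f$ be a component of $\uu$ and let
$\phi\in C^\infty(\R^N)$. By the divergence theorem,
\[
\int_\Gam(n_j\pa_if-n_i\pa_jf)\,\phi
=\int_\Omg(\pa_if\,\pa_j\phi-\pa_jf\,\pa_i\phi).
\]
The right side vanishes for $f\in C^\infty_0(\Omg)$, hence for all
$f\in H^1_0(\Omg)$. So $n_j\pa_if=n_i\pa_jf$ on $\Gam$, and contracting with
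$n_j$ gives \eqref{noslip}.

\subsection{An identity for the Stokes pressure}

\begin{lemma}\label{L.pair}
Let $\uu\in\uspace$, let $q\in H^1(\Omg)$ be harmonic, and let $s>0$. Then
\begin{equation}\label{pair}
\ip{\grad\ps,\grad q}
=\ip{\lap\uu,A\grad q}+O(L+1/s)\,\|\grad\uu\|\,\|\grad q\| .
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Consider the $H^1$ matrix field
\[
G=\tfrac12\big(\grad\uu-(\grad\uu)^t\big)-A\grad\uu .
\]
On $\Gam$, let $\bb=A\ba=\ba-(\ba\cdot\nn)\nn$. Then by \eqref{noslip},
\[
G=\tfrac12\big(\bb\,\nn^t-\nn\,\bb^{\,t}\big)-\bb\,\nn^t
=-\tfrac12\big(\bb\,\nn^t+\nn\,\bb^{\,t}\big)\qquad\mbox{on $\Gam$.}
\]
This matrix is symmetric, and it is trace-free because $\bb\cdot\nn=0$. Hence
$\ip{\DD G,\grad q}=0$ by Lemma~\ref{L.parts}(i).

If $\ww_k$ denotes the $k$th column of $A$, then
$A\grad\uu=\sum_k\ww_k(\grad u_k)^t$. So the definition of $\DD$ and
Lemma~\ref{L.parts}(ii) give
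\[
\DD G=\lap\uu-\grad(\dv\uu)-A\lap\uu-\sum_kE(\ww_k)\grad u_k ,
\]
where $E(\ww_k)=O(L+1/s)$. Pair this with $\grad q$, and use \eqref{weak} and
the symmetry of $A$, to obtain \eqref{pair}. $\square$

\subsection{Proof of Theorem~\ref{T.main}}

Take $q=\ps$ in \eqref{pair}. By the Cauchy-Schwarz inequality and
\eqref{half},
\[
\|\grad\ps\|\le\big(\tfrac12+c_1Ls\big)^{1/2}\|\lap\uu\|
+c_2(L+1/s)\|\grad\uu\|
\]
for every $s>0$, with $c_2$ depending only on $N$. Choose $s=\eps/(4c_1L)$ and
square, using $(a+b)^2\le(1+\eps)a^2+(1+1/\eps)b^2$. For $0<\eps\le1$ we have
\[
(1+\eps)\Big(\frac12+\frac\eps4\Big)\le\frac12+\eps,\qquad
\Big(1+\frac1\eps\Big)\Big(L+\frac1s\Big)^2\le\frac{2(1+4c_1)^2L^2}{\eps^3},
\]
and \eqref{main} follows. $\square$

\medskip\noindent{\bf Remark.}
The number $\frac12$ is known to be optimal in a half space \cite{LLP07}. The
formulas above show that it is optimal in every domain covered by
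Theorem~\ref{T.main}. Suppose that
$\|\grad\ps\|^2\le\beta\|\lap\uu\|^2+C\|\grad\uu\|^2$ for all $\uu\in\uspace$,
and fix $s>0$. Choose harmonic polynomials $q_k$ whose gradients are
orthonormal in $L^2(\Omg)$. These gradients tend weakly to zero, so by the mean
value property they tend to zero in $L^2(\Omg\setminus\Omg_\sigma)$ for each
$\sigma>0$. Both $A^2-T$ and $|\nn|^2-1$ are continuous and vanish on $\Gam$.
Using \eqref{equi} on $\Omg_\sigma$, and letting $k\to\infty$ and then
$\sigma\to0$, we find $\|A\grad q_k\|^2\to\frac12$.

In a bounded $C^{1,1}$ domain, $\lap$ maps $H^2\cap H^1_0$ onto $L^2$
\cite[Theorem 9.15]{GT}. So we may solve $\lap\uu_k=A\grad q_k$ with
$\uu_k\in\uspace$. Since $L^2$ embeds compactly in $H^{-1}$, we have
$\|\grad\uu_k\|\to0$. By \eqref{pair}, the Stokes pressure $p_k$ of $\uu_k$
satisfies
\[
\|\grad p_k\|\ge\ip{\grad p_k,\grad q_k}=\|A\grad q_k\|^2+o(1)\to\tfrac12 .
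\]
As $\|\lap\uu_k\|^2\to\frac12$, it follows that $\frac14\le\frac12\beta$, that
is, $\beta\ge\frac12$.

\end{document}
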